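\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{myclaim}[theorem]{Claim}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\colhit}{\textsc{Colorful $H$-Subgraph Hitting}\xspace}
\newcommand{\Tree}{\mathtt{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\wX}{\widehat{X}}
\newcommand{\wF}{\widehat{\mathbb{F}}}
\newcommand{\state}{\mathbf{s}}
\newcommand{\cqed}{\renewcommand{\qedsymbol}{$\lrcorner$}}

\begin{document}

\title{Hitting colorful subgraphs in graphs of bounded treewidth:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \colhit, the vertices of a graph $G$ are colored with the vertices of a fixed
graph $H$, and we want to destroy all color-respecting copies of $H$ by deleting as
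few vertices as possible. Let $\mu(H)$ be the largest size of a minimal separator
of $H$. Cygan, Marx, Pilipczuk and Pilipczuk solved the problem in time
$2^{\Oh(t^{\mu(H)})}|V(G)|$ on graphs of treewidth $t$, for every connected $H$ other
than a clique. They also proved that, paths and cliques aside, an exponent
$o(t^{\mu(H)})$ would contradict the Exponential Time Hypothesis.
We give short proofs of both bounds. The algorithm follows from one lemma, which lets
us verify a solution in each bag separately. The lower bound follows from one
reduction, which has no variable gadgets and needs no sparsification.
\end{abstract}

\section{Introduction}\label{sec:intro}

Courcelle's Theorem~\cite{courcelle} and its optimization variants give algorithms
with running time $f(t)\cdot n$ for a wide range of problems on $n$-vertex graphs of
treewidth $t$, but they say little about the best function $f$. For many classic
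problems, dynamic programming achieves $2^{\Oh(t)}$ or $2^{\Oh(t\log t)}$. Hitting
the copies of a fixed subgraph leads to higher powers of $t$ in the exponent.
Pilipczuk~\cite{pilipczuk} met the exponent $t^2$ for cycles of a fixed length at
least five, and Cygan, Marx, Pilipczuk and Pilipczuk~\cite{cmpp} showed that every
positive integer power of $t$ arises.

\paragraph{Studied problem and earlier work}
Fix a pattern graph $H$. An instance of \colhit is a graph $G$ with a coloring
$\sigma\colon V(G)\to V(H)$. We seek the minimum size of a set $X\subseteq V(G)$ that
meets every copy of $H$ in which each $a\in V(H)$ is represented by a vertex of
color $a$. Let $\mu(H)$ denote the largest size of a minimal separator of $H$.
The main result of~\cite{cmpp} is the following pair of bounds, where ETH stands for
the Exponential Time Hypothesis. Hidden constants may always depend on $H$.

\begin{theorem}[\cite{cmpp}]\label{thm:algo}
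If $H$ is connected and not a clique, then \colhit is solvable in time
$2^{\Oh(t^{\mu(H)})}|V(G)|$ on graphs $G$ of treewidth $t$.
\end{theorem}

\begin{theorem}[\cite{cmpp}]\label{thm:lb}
Suppose that some component of $H$ is neither a path nor a clique. Assuming ETH,
\colhit is not solvable in time $2^{o(t^{\mu(H)})}|V(G)|^{\Oh(1)}$, even if a tree
decomposition of $G$ of width $t$ is part of the input.
\end{theorem}

Sau and Souza~\cite{sau-souza} later treated induced copies, where the exponents are
different, and obtained their lower bounds by generalizing a reduction
of~\cite{cmpp}. For Theorems~\ref{thm:algo} and~\ref{thm:lb} themselves we know of no
proofs besides the original ones.

\paragraph{Our results and techniques}
We reprove both theorems in full. From the literature we use only textbook facts on
tree decompositions and, as in~\cite{cmpp}, an approximation algorithm for treewidth.

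Like Cygan et al., we let a state of the dynamic programming predict which parts of
$H$ hang from the current bag, we glue these parts to the graph, and we reroute copies
of $H$ through them. In their algorithm the predicted family has to be \emph{closed}:
every part cut off by a minimal separator that occurs after the gluing must itself
have been predicted. Maintaining this property is the difficult step of their proof.
It takes a claim on nested separators and separate extremal arguments for introduce,
forget and join nodes. We drop closure and ask for something else:
\begin{center}
\emph{of the two sides of a minimal separator, at least one is glued.}
\end{center}
This holds automatically if we glue as many parts as we can without creating a copy of
$H$. Conversely, once it holds, any copy of $H$ that is spread over several bags can
be rerouted to use fewer vertices of $G$. These two remarks form
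Lemma~\ref{lem:local}, after which the algorithm is a single generic recurrence.

The parts we glue are essentially the \emph{chunks} of~\cite{cmpp}. They also appear
as \emph{pieces} in the work of Hubi\v{c}ka and Ne\v{s}et\v{r}il~\cite{hn}, who
amalgamate structures with forbidden homomorphisms by recording which pieces occur at
minimal separators. Taking a maximal family is a finite analogue of passing to an
existentially complete graph, as in Cherlin, Shelah and Shi~\cite{css}.

For the lower bound we keep two ideas from~\cite{cmpp}. One, which goes back
to~\cite{pilipczuk}, is to use $\mu(H)$-tuples from a small central set as addresses.
The other is to join copies of $H$ at three vertices that are not cutvertices. The
original proof has two reductions. For $\mu(H)=1$ it starts from \textsc{Vertex
Cover}. For $\mu(H)\geq2$ it relies on the Sparsification Lemma~\cite{ipz}, starts
from formulas with three occurrences per variable, and builds a cycle of OR-gadgets
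for every variable and every clause. We give addresses to variables rather than to
occurrences. Positive occurrences supply one side of a separator, and negative
occurrences supply the other. Contradictory literals then form a copy of $H$ by
themselves, so it is enough to select a literal in each clause, as in Karp's reduction
to \textsc{Clique}~\cite{karp}. One construction covers all patterns, and the number
of clauses does not affect the width.

A recent preprint of Tsur~\cite{tsur} reports that ETH has been refuted in two
independent works, which we have not examined. This would make Theorem~\ref{thm:lb}
vacuously true, and we make no use of it. We prove the unconditional reduction behind
the theorem (Theorem~\ref{thm:reduction}), whose content does not depend on the status
of ETH.

\paragraph{Organization of the paper}
Section~\ref{sec:prelims} collects the definitions. Theorem~\ref{thm:algo} is proved
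in Section~\ref{sec:algo} and Theorem~\ref{thm:lb} in Section~\ref{sec:lb}. We end
with a few remarks in Section~\ref{sec:conc}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Graph notation}
For $A\subseteq V(H)$, we write $N(A)$ for the set of vertices outside $A$ with a
neighbor in $A$. Components are identified with their vertex sets. The coloring of any
graph by $V(H)$ is denoted by $\sigma$. For $D\subseteq V(H)$, a map
$\pi\colon D\to V(G)$ \emph{respects colors} if $\sigma(\pi(a))=a$ for all $a\in D$.
Such a map is necessarily injective. If it also sends the edges of $H[D]$ to edges of
$G$, we call it a \emph{copy} of $H[D]$. A colored graph with no copy of $H$ is
\emph{$H$-free}, and $X\subseteq V(G)$ is a \emph{solution} if $G\setminus X$ is
$H$-free.

\paragraph{Tree decompositions}
A tree decomposition $(\Tree,\beta)$ of $G$ assigns a \emph{bag}
$\beta(w)\subseteq V(G)$ to each node $w$ of a rooted tree $\Tree$, so that every edge
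lies in a bag and the nodes whose bags contain any given vertex form a nonempty
subtree. Its width is the largest size of a bag minus one, and the treewidth of $G$ is
the least width of such a decomposition. We use two standard
facts~\cite[Section~12.3]{diestel}.
\begin{itemize}
\item[(T1)] If every two vertices of a set share a bag, then some bag contains the
whole set.
\item[(T2)] If $u$ and $v$ share no bag, then some subset $Z$ of a bag, with
$u,v\notin Z$, meets all $u$--$v$ paths.
\end{itemize}
The first is the Helly property of subtrees. For the second, intersect two consecutive
bags on the path of $\Tree$ that joins the subtrees of $u$ and $v$.
If $G$ has treewidth $t$, then a tree decomposition of width at most $5t+4$ can be
computed in time $2^{\Oh(t)}|V(G)|$~\cite{tw-apx}.

\paragraph{Minimal separators and pieces}
An \emph{$ab$-separator} of $H$ is a subset of $V(H)\setminus\{a,b\}$ that meets all
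$a$--$b$ paths. A \emph{minimal separator} is a set $S$ that is an inclusion-wise
minimal $ab$-separator for some $a,b$. Its \emph{sides} (with respect to $a,b$) are
the components $A\ni a$ and $B\ni b$ of $H\setminus S$. They satisfy $N(A)=N(B)=S$,
because $N(A)$ and $N(B)$ are $ab$-separators contained in $S$. From now on
$\mu=\mu(H)$, with $\mu=0$ if $H$ is a clique.

\begin{definition}[piece]
A \emph{piece} over a colored graph $G$ is a pair $P=(A,\phi)$, where $H[A]$ is
nonempty and connected, and $\phi\colon N(A)\to V(G)$ respects colors. To \emph{glue}
$P$ to $G$, we add a \emph{new} vertex $a_P$ of color $a$ for each $a\in A$, and for
each edge $ad$ of $H$ with $a\in A$ we join $a_P$ to $d_P$ if $d\in A$, and to
$\phi(d)$ otherwise.
\end{definition}

We write $G+\FF$ for the result of gluing all members of a family $\FF$ of pieces over
$G$, each with its own new vertices. Gluing adds no edges inside $V(G)$ and none
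between new vertices of different pieces. Two pieces $(A,\phi)$ and $(B,\phi)$ with
the same map $\phi$ and with $A\neq B$ are \emph{opposite}. In this case $A$ and $B$
are two different components of $H\setminus S$, where $S=N(A)=N(B)$.

\begin{lemma}\label{lem:rigid}
Let $P=(A,\phi)\in\FF$, and let $\pi$ be a copy of $H[D]$ in $G+\FF$, where
$D\supseteq A\cup N(A)$. If $\pi$ uses a new vertex of $P$, then $\pi|_{N(A)}=\phi$.
\end{lemma}
\begin{proof}
For every edge $ad$ of $H$ with $a\in A$, the vertex $a_P$ has exactly one neighbor of
color $d$. Hence $\pi(a)=a_P$ forces $\pi(d)=d_P$ if $d\in A$, and $\pi(d)=\phi(d)$
otherwise. The lemma follows because $H[A]$ is connected.
\end{proof}

\paragraph{Exponential Time Hypothesis and SAT instances}
ETH~\cite{ip} implies that satisfiability of $3$-CNF formulas $\Phi$ with $n$
variables cannot be decided in time $2^{o(n)}|\Phi|^{\Oh(1)}$. Clauses may have fewer
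than three literals. We call $\Phi$ \emph{mixed} if no clause has three literals of
the same sign.

\begin{lemma}\label{lem:mixed}
A $3$-CNF formula can be turned in polynomial time into an equisatisfiable mixed one
with twice as many variables.
\end{lemma}
\begin{proof}
For each variable $x$, add a variable $x'$ and the clauses $x\vee x'$ and
$\neg x\vee\neg x'$, which force $x'=\neg x$. In every clause with three literals of
the same sign, rewrite one literal, replacing $x$ by $\neg x'$ or $\neg x$ by $x'$.
\end{proof}

\section{Algorithm for \colhit}\label{sec:algo}

Fix an instance $(G,\sigma)$ and a tree decomposition $(\Tree,\beta)$ of $G$. For a
node $w$, let $\PP(w)$ be the set of all pieces $(A,\phi)$ such that $|N(A)|\leq\mu$
and the image of $\phi$ lies in $\beta(w)$. Let $\PP=\bigcup_w\PP(w)$.

\begin{definition}[state]
A \emph{state} at $w$ is a pair $(\wX,\wF)$ with $\wX\subseteq\beta(w)$ and
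$\wF\subseteq\PP(w)$ such that
\begin{itemize}
\item[(i)] of any two opposite pieces in $\PP(w)$, at least one belongs to $\wF$; and
\item[(ii)] the graph $(G[\beta(w)]+\wF)\setminus\wX$ is $H$-free.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:local}
A set $X\subseteq V(G)$ is a solution if and only if there is a family
$\FF\subseteq\PP$ such that $(X\cap\beta(w),\,\FF\cap\PP(w))$ is a state at $w$ for
every node $w$.
\end{lemma}
\begin{proof}
Let $X$ be a solution. Choose an inclusion-wise maximal $\FF\subseteq\PP$ such that
$G'=(G+\FF)\setminus X$ is $H$-free; the empty family shows that there is one.
Condition~(ii) holds at every node, as it concerns a subgraph of $G'$. For~(i),
suppose that two opposite pieces $P=(A,\phi)$ and $Q=(B,\phi)$ of $\PP$ both lie
outside $\FF$, and let $S=N(A)=N(B)$. By maximality, adding $P$ to $\FF$ creates a
copy $\pi_P$ of $H$ that avoids $X$. It must use a new vertex of $P$, so
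$\pi_P|_S=\phi$ by Lemma~\ref{lem:rigid}. The new vertices of $P$ have colors in $A$,
so $\pi_P$ maps $V(H)\setminus A$ into $G'$. In the same way, adding $Q$ creates a
copy $\pi_Q$ with $\pi_Q|_S=\phi$ that maps $V(H)\setminus B\supseteq A\cup S$ into
$G'$. Every edge of $H$ lies in $V(H)\setminus A$ or in $A\cup S$. Taking $\pi_P$ on
the first set and $\pi_Q$ on the second therefore gives a copy of $H$ in $G'$, a
contradiction.

Conversely, let $\FF$ be as in the statement. We show that even
$G'=(G+\FF)\setminus X$ is $H$-free. Otherwise, choose a copy $\pi$ of $H$ in $G'$
that uses as few vertices of $G$ as possible. Suppose that all these vertices lie in
one bag $\beta(w)$. By Lemma~\ref{lem:rigid}, every piece with a new vertex used by
$\pi$ then belongs to $\PP(w)$, so $\pi$ violates~(ii) at $w$. Hence, by~(T1), some
two vertices $\pi(a),\pi(b)\in V(G)$ share no bag.

Let $\overline{G}$ be obtained from $G$ by turning every bag into a clique. It has the
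same tree decomposition, so (T2) gives a subset $Z$ of a bag that separates $\pi(a)$
from $\pi(b)$ in $\overline{G}$. Since every piece is attached within a bag, a
$\pi(a)$--$\pi(b)$ path in $G+\FF$ becomes a path in $\overline{G}$ when its new
vertices are skipped. Thus $\pi^{-1}(Z)$ is an $ab$-separator of $H$. Let
$S\subseteq\pi^{-1}(Z)$ be a minimal one, with sides $A\ni a$ and $B\ni b$. As
$|S|\leq\mu$, the pairs $(A,\pi|_S)$ and $(B,\pi|_S)$ are opposite pieces in some
$\PP(w)$. By~(i), one of them is in $\FF$, say the first. Remap $A$ to the new
vertices of this piece and keep $\pi$ unchanged elsewhere. The result is a copy of $H$
in $G'$ that uses fewer vertices of $G$, since it no longer uses $\pi(a)$. This
contradicts the choice of $\pi$.
\end{proof}

What remains is routine. The next statement includes Theorem~\ref{thm:algo}, since
$\mu\geq1$ when $H$ is connected and not a clique.

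\begin{theorem}[Theorem~\ref{thm:algo} for arbitrary patterns]\label{thm:algo-all}
For every $H$, \colhit is solvable in time $2^{\Oh(t+t^{\mu})}|V(G)|$ on graphs $G$ of
treewidth $t$.
\end{theorem}
\begin{proof}
Compute a tree decomposition of width $\Oh(t)$ in time $2^{\Oh(t)}|V(G)|$; the same
bound then applies to its number of nodes. Call states at two adjacent nodes $w,w'$
\emph{compatible} if they agree on the vertices of $\beta(w)\cap\beta(w')$ and on the
pieces of $\PP(w)\cap\PP(w')$. The nodes $w$ with a given vertex in $\beta(w)$ form a
subtree. The nodes $w$ with a given piece in $\PP(w)$ form an intersection of such
subtrees, which is again a subtree. Hence the ways of choosing one state per node,
compatibly along all edges of $\Tree$, correspond exactly to the pairs $(X,\FF)$ of
Lemma~\ref{lem:local}.

To minimize $|X|$ over these choices, we compute bottom-up, for each state $\state$ at
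each node $w$,
\[
T[w,\state]=\sum_{w'\text{ child of }w}\
\min\bigl\{\,T[w',\state']+|\wX'\setminus\beta(w)|\ :\
\state'=(\wX',\wF')\text{ is a state at $w'$ compatible with }\state\,\bigr\}.
\]
An empty sum is $0$ and an empty minimum is $+\infty$. By induction, $T[w,\state]$ is
the least number of deleted vertices outside $\beta(w)$ over all compatible extensions
of $\state$ to the descendants of $w$: each such vertex is counted once, at its
topmost bag. The answer is the minimum of $T[r,(\wX,\wF)]+|\wX|$ over the states at
the root $r$.

We have $|\PP(w)|=\Oh(t^\mu)$, so a node has $2^{\Oh(t+t^\mu)}$ candidate pairs
$(\wX,\wF)$. For each of them, (i) and~(ii) can be checked by brute force in time
$t^{\Oh(1)}$. (Since $G$ is $t$-degenerate, adjacency can be tested in time $\Oh(t)$
after linear-time preprocessing.) Going through all pairs of states on each edge of
$\Tree$ gives the claimed running time.
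\end{proof}

\section{Lower bound for \colhit}\label{sec:lb}

Theorem~\ref{thm:lb} is a consequence of the following reduction. Indeed, on its
output an algorithm with running time $2^{o(t^\mu)}|V(G)|^{\Oh(1)}$ would decide
$\Phi$ in time $2^{o(n)}|\Phi|^{\Oh(1)}$.

\begin{theorem}[Theorem~\ref{thm:lb} as a reduction]\label{thm:reduction}
Suppose that some component of $H$ is neither a path nor a clique. From a $3$-CNF
formula $\Phi$ with $n$ variables one can compute in polynomial time an instance
$(G,\sigma)$, a tree decomposition of $G$ of width $\Oh(n^{1/\mu})$, and an integer
$k$, such that $\Phi$ is satisfiable if and only if $(G,\sigma)$ has a solution of
size at most $k$.
\end{theorem}
\begin{proof}
The assumption gives $\mu\geq1$. Fix a minimal separator $S$ of size $\mu$, with sides
$A$ and $B$, such that the component $D$ of $H$ containing $A\cup S\cup B$ is not a
path. If $\mu\geq2$, any minimal separator of size $\mu$ will do. If $\mu=1$, separate
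two nonadjacent vertices of the component given by the assumption.

\begin{myclaim}\label{cl:abc}
There are distinct vertices $a\in A$, $b\in B$ and $c\in D$, none of which is a
cutvertex of $H[D]$.
\end{myclaim}
\begin{proof}
The graph $H[D\setminus A]$ is connected, because $H[B\cup S]$ is connected and every
component of $H[D]\setminus S$ has a neighbor in $S$. Let $a\in A$ be as far from $S$
as possible. Shortest paths from the other vertices of $A$ to $S$ avoid $a$, so $a$ is
not a cutvertex. Choose $b\in B$ symmetrically. It remains to see that $H[D]$ has at
least three vertices that are not cutvertices. This is clear for a cycle. Otherwise
$H[D]$ has a vertex of degree at least three, and a breadth-first search tree rooted
there has at least three leaves.
\cqed\end{proof}

By Lemma~\ref{lem:mixed} we may assume that $\Phi$ is mixed. An \emph{occurrence} is a
literal together with a clause containing it, and we let $k$ be the number of
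occurrences. Give each occurrence $o$ a label $\tau(o)\in\{a,b,c\}$ so that the labels
within a clause are distinct, no positive occurrence has label $a$, and no negative
occurrence has label $b$. This is possible since $\Phi$ is mixed: in each clause we
can give $c$ to one occurrence so that at most one positive and at most one negative
occurrence remain, and these get $b$ and $a$, respectively.

We build $G$ in four steps.
\begin{enumerate}
\item Let $s=\lceil n^{1/\mu}\rceil$. The central graph $M$ has $s$ vertices of each
color in $V(H)\setminus(A\cup B)$, two of them being adjacent whenever their colors
are adjacent in $H$. There are $s^\mu\geq n$ color-respecting maps $S\to V(M)$. Assign
a different one, $\phi_x$, to each variable $x$.
\item For each occurrence $o$ of a variable $x$, glue to $M$ a separate piece $P_o$,
namely $(A,\phi_x)$ if $o$ is positive and $(B,\phi_x)$ if $o$ is negative. Let $p_o$
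be its new vertex of color $a$ or $b$, respectively. Call the resulting graph $M^+$.
\item For each clause $C$, add a disjoint copy $H_C$ of $H$. For each occurrence $o$
in $C$, let $q_o$ be the vertex of $H_C$ of color $\tau(o)$.
\item For each occurrence $o$, add a copy $H_o$ of $H$ that consists of $p_o$, $q_o$
and $|V(H)|-2$ further vertices, which we call \emph{private}. This is possible
because $p_o$ and $q_o$ have different colors.
\end{enumerate}
Each component of $G\setminus V(M)$ lies among the at most $7|V(H)|$ vertices created
for one clause. Form one bag per component, add $V(M)$ to every bag, and arrange the
bags in a path. This is a tree decomposition of width $\Oh(n^{1/\mu})$.

Suppose that $X$ is a solution of size at most $k$. The $k$ copies $H_o$ are pairwise
disjoint, so $X$ consists of exactly one vertex from each of them. Call $o$
\emph{selected} if $q_o\in X$. Since $X$ meets every $H_C$, each clause has a selected
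occurrence. The set $X$ avoids $M$, and for a selected $o$ it avoids $p_o$ and hence
all new vertices of $P_o$. Now suppose that some variable $x$ has a selected positive
occurrence $o$ and a selected negative occurrence $o'$. Map $A$ to $P_o$, map $B$ to
$P_{o'}$, map $S$ by $\phi_x$, and map every other vertex of $H$ to any vertex of its
color in $M$. This is a copy of $H$ avoiding $X$, which is impossible. Hence all
selected literals can be made true simultaneously, and $\Phi$ is satisfiable.

Conversely, take a satisfying assignment of $\Phi$ and let
\[
X=\{q_o: o\text{ is true}\}\cup\{p_o: o\text{ is false}\}.
\]
Then $|X|=k$. We show that $G\setminus X$ does not even contain a copy of $H[D]$.
Suppose that $\pi$ is one.

We first check that $\pi$ uses no private vertex. Fix $o$, and write
$\{p_o,q_o\}=\{y,z\}$ with $y\in X$. Let $D'=D\setminus\{\sigma(z)\}$. By
Claim~\ref{cl:abc} the set $\pi(D')$ is connected in $G$, and it contains neither $y$
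nor $z$. So if $\pi$ used a private vertex of $H_o$, then all of $\pi(D')$ would
consist of private vertices of $H_o$. But none of these has the color
$\sigma(y)\in D'$.

Every edge added in Step~4 has an endpoint that is private or belongs to $X$, so $\pi$
uses no such edge. As $H[D]$ is connected, $\pi$ lies in a single $H_C$ or in $M^+$.
The first option is excluded because $C$ has a true occurrence $o$, and so the only
vertex of $H_C$ of color $\tau(o)\in D$ belongs to $X$. Therefore $\pi$ is a copy in
$M^+$. It follows that $\pi(a)=p_o$ for a positive occurrence $o$ of some variable
$x$, and $\pi(b)=p_{o'}$ for a negative occurrence $o'$ of some variable $x'$. Both
occurrences are true, as $p_o,p_{o'}\notin X$. However, Lemma~\ref{lem:rigid} gives
$\phi_x=\pi|_S=\phi_{x'}$, and so $x=x'$. This contradiction shows that $X$ is a
solution.
\end{proof}

\section{Conclusions and open problems}\label{sec:conc}

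Both bounds come from the same binary choice between the two sides of a minimal
separator. A bag of size $t$ offers $\Oh(t^{\mu})$ such choices.
Lemma~\ref{lem:local} shows that they suffice to certify a solution, and the reduction
stores the value of one variable in each of $n$ such choices. Since
Lemma~\ref{lem:local} describes all solutions, the recurrence also handles vertex
weights, with cardinalities replaced by total weights.

Our arguments do not address the problem without colors, for which Cygan et
al.~\cite{cmpp} obtained partial results and asked whether an exponent governed by
$t^{\mu(H)}$ is achievable. Lemma~\ref{lem:local} uses colors to make every combined
map injective, and to fix the role that a glued piece plays in a copy of $H$. Is there
a substitute for the lemma when neither is guaranteed?

\end{document}
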